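# Counting the Rolle Words of Real Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolle's theorem allows many relative positions for the roots of a real-rooted polynomial and of its derivatives, but few of them occur. Arnold asked how few. We prove that their number in degree $n$ is $(n!)^2$, up to a factor $e^{O(n)}$. More generally, the derivatives of order less than $k$ produce $k^{2n}e^{O(n)}$ arrangements, uniformly for $k\le n$. We also obtain the corresponding count for trigonometric polynomials.

## Introduction

Call a real polynomial $P$ of degree $n$ *hyperbolic* if it has $n$ distinct real roots. Mark on the line the roots of $P,P',\dots,P^{(n-1)}$, assume that no two of them coincide, and read them from left to right, writing $j$ for a root of $P^{(j)}$. The result is the *Rolle word* of $P$. It contains the letter $j$ exactly $n-j$ times, with one letter $j+1$ between any two consecutive letters $j$. Let $\flat_n$ be the number of words obeying these rules, and $\sharp_n$ the number of those which come from a polynomial. Arnold asked whether $\sharp_n/\flat_n$ tends to $0$, and how fast (see [SS]). As $\flat_n$ is given by a product formula [Th], this is a question about the growth of $\sharp_n$.

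In degree $4$, ten of the twelve words occur [An], and in degree $5$, $116$ out of $286$ [Ko]. A computer-assisted count [No] gives $2706$ out of $33592$ in degree $6$. The vanishing of the limit is the subject of a recent preprint of Ferudun [Fe], which we know through its description in [No]. It bounds $\sharp_n$ by counting the regions cut out by the resultants of the derivatives. With Warren's theorem [Wa], this method gives $\sharp_n\le (Cn)^{2n}$. It does not tell how many words really exist, and we know of no earlier lower bound growing faster than an exponential.

We show that the exponent $2n$ is the true one. We use polynomials for which the roots of the successive derivatives form $n$ sequences, each very close to an arithmetic progression. Two progressions of length $L$ can be interleaved in many ways, and about $L^2$ values of the ratio of their steps can be told apart from the interleaving alone. The $n-1$ ratios can be chosen independently, which produces the factor $(n!)^2$.

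We also count the words formed by $P,\dots,P^{(k-1)}$ only. Let $W(n,k)$ be their number. For $k<\sqrt n$, Warren's theorem applied to the resultants gives only $(Cn)^n$, which is too large when $k$ is small. We replace it by a bound valid for any family of polynomials depending affinely on parameters. The results are:

1) $\sharp_n=(n!)^2e^{O(n)}$, which determines Arnold's quotient up to a factor $e^{O(n)}$;

2) $W(n,k)=k^{2n}e^{O(n)}$, uniformly for $1\le k\le n$;

3) the real-rooted trigonometric polynomials of degree $n$ produce $k^{4n}e^{O(n)}$ circular words, uniformly for $1\le k\le 2n$. The periodic problem was raised in [SS].

Here is the plan.

1. General tools
2. The roots of Appell polynomials
3. The words of an affine family
4. Examples
5. Links between different degrees
6. Applications

Constants called absolute, and those implied by $O(\cdot)$, depend on none of the parameters.

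## 1. General tools

We first fix the objects to be counted.

**Definition 1.1.** A finite list $F=(f_i)$ of real polynomials is *generic* if the product of its members is nonzero and has no multiple real root. Its *word* is obtained by reading the real roots from left to right and writing $i$ for each root of $f_i$.

The *$k$-word* of a polynomial $P$ of degree $n$ is the word of the list $(P^{(j)})_{0\le j<\min(k,n)}$, when this list is generic. We denote by $W(n,k)$ the number of $k$-words of hyperbolic polynomials of degree $n$. Thus $W(n,k)=\sharp_n$ for $k\ge n$.

A real trigonometric polynomial $T$ of degree $n$ is *hyperbolic* if it has $2n$ distinct roots on $\mathbb R/2\pi\mathbb Z$. Its derivatives are then hyperbolic too. If no two of $T,\dots,T^{(k-1)}$ have a common root, they define a circular word. We denote by $W^\circ(n,k)$ the number of these words, up to rotation.

Knowing a word amounts to knowing how to compare any two roots, each specified by the order of its derivative and by its rank. Two hyperbolic polynomials of the same degree will be called *$k$-separated* if two such roots, of orders less than $k$, are strictly ordered in one way for the first polynomial and strictly in the other way for the second. In the trigonometric case, roots are ranked and compared on $[x_0,x_0+2\pi)$, where the base point $x_0$ is not one of them.

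**Lemma 1.2.** *If there are $N$ pairwise $k$-separated hyperbolic polynomials of degree $n$, then $W(n,k)\ge N$. If there are $N$ such trigonometric polynomials of degree $n\ge2$, with a common base point, then $W^\circ(n,k)\ge N/(2nk)$.*

*Proof.* The roots of each derivative are simple, so hyperbolicity and separation persist under small perturbations. For two of the orders $i<j$ and a given $x$, the linear forms $P\mapsto P^{(i)}(x)$ and $P\mapsto P^{(j)}(x)$ are independent. To see this, test them on $(X-x)^i$ and $(X-x)^j$, or in the trigonometric case on the complex exponentials of frequencies $1$ and $2$. When $x$ varies, their common kernels sweep out a set of measure zero.

We may therefore make our $N$ polynomials generic, and they then have different words. A circular word can be read from at most $2nk$ starting points. ∎

The upper bounds will use the two-homogeneous Bézout theorem (see [MS]). A solution of a square system is *nonsingular* if the Jacobian matrix is invertible there.

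**Theorem 1.3.** *A system of $a+b$ polynomial equations in $(x,y)\in\mathbb C^a\times\mathbb C^b$, each of total degree at most $D$ in $x$ and at most $2$ in $y$, has at most $\binom{a+b}{a}D^a2^b$ nonsingular solutions.*

The lower bounds will use the next lemma. The link between Farey fractions and the position of a line among the lattice points is well known in the theory of digital lines (see [BL]). We need a version with a margin of error and with unknown intercepts.

**Lemma 1.4.** *Let $\kappa\ge1$ be an integer. There is $M_0\ge\kappa+2$ such that, for every integer $M\ge M_0$, some set $S\subset[100,101]$ with at least $M^2/(45\kappa)$ elements has the following property. For distinct $\rho,\rho'\in S$ and arbitrary real numbers $\gamma,\gamma'$, there are integers $m\in[M,4M]$ and $m'$ such that*
$$\rho m+\gamma-m'\qquad\text{and}\qquad \rho' m+\gamma'-m'$$
*have opposite signs and absolute values greater than $\kappa/M$, and $|\rho m+\gamma-m'|\le1$.*

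*Proof.* Consider the reduced fractions in $[100,101)$ whose denominator $q$ satisfies $M/2<q\le M$. Since $\sum_{q\le M}\varphi(q)\sim3M^2/\pi^2$ [HW, Theorem 330], there are at least $M^2/5$ of them for large $M$. Any two differ by at least $1/M^2$. List them in increasing order and keep one out of every $9\kappa$, starting with the first. This gives a set $S$ of the required size, whose elements differ by at least $9\kappa/M^2$.

Put $\delta(m)=(\rho'-\rho)m+\gamma'-\gamma$. The zero of $\delta$ is at distance at least $M/2$ from one of the intervals $[M,2M]$ and $[3M,4M]$. On that interval $\delta$ has a constant sign $\sigma$, and $|\delta|\ge 9\kappa/(2M)$.

Let $q$ be the denominator of $\rho$. The interval contains $q$ consecutive integers $m$, so the numbers $m'-\rho m$ with $m'\in\mathbb Z$ fill $\frac1q\mathbb Z$. As $1/q<2/M$, we can choose $m,m'$ with
$$\frac\kappa M<\sigma\,(m'-\rho m-\gamma)\le\frac{\kappa+2}M\le1 .$$
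Then
$$\sigma\,(m'-\rho'm-\gamma')=\sigma\,(m'-\rho m-\gamma)-|\delta(m)|\le\frac{\kappa+2-9\kappa/2}{M}<-\frac\kappa M .\qquad∎$$

## 2. The roots of Appell polynomials

The polynomials $X^m/m!-aX^{m-1}/(m-1)!$ are successive derivatives of one another, and their nonzero roots $am$ form an arithmetic progression. We are going to superpose $n$ such progressions.

**Notation 2.1.** Let $a_1,\dots,a_n$ be positive numbers whose ratios $\rho_l=a_l/a_{l+1}$ lie in $[100,101]$. Let $e_0=1,e_1,\dots,e_n$ be their elementary symmetric functions. For $0\le i\le n$ put
$$P_i(X)=\sum_{s=0}^{i}(-1)^se_s\,\frac{X^{i-s}}{(i-s)!}.$$
Then $P_i'=P_{i-1}$, so that $P_n^{(j)}=P_{n-j}$.

These are the Appell polynomials of $\prod_l(1-a_lz)$. For a fixed generating function, the relation between its zeros and the rescaled roots of its Appell polynomials is classical ([Je], see also [BG]). We need a second term in the expansion, and an error bound which is uniform in $n$ and in the $a_l$.

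**Proposition 2.2.** *There is an absolute integer $K\ge1$ with the following properties.*

1. *The polynomials $P_1,\dots,P_n$ are hyperbolic.*
2. *For $1\le l\le n$ and $1\le m\le n-l+1$, let $y_{l,m}$ be the $l$-th largest root of $P_{l+m-1}$. There are numbers $\beta_l$, independent of $m$, such that $|\beta_l|\le K$ and*
$$\Big|\frac{y_{l,m}}{a_l}-m-\beta_l\Big|\le\frac Km .$$

*Proof.* If $i_1<\dots<i_s$, then $a_{i_u}\le100^{-(i_u-u)}a_u$, and the integers $i_u-u$ are nonnegative and nondecreasing. The generating function of partitions therefore gives
$$1\le\frac{e_s}{a_1\cdots a_s}\le\prod_{j\ge1}(1-100^{-j})^{-1}<1.02 .$$
Fix $l$. For $1-l\le t\le n+1-l$ put
$$b_t=\frac{e_{l-1+t}}{a_1\cdots a_{l-1}\,a_l^{\,t}} .$$
Then $b_0,b_1\in[1,1.02]$, and $0<b_t\le1.02\cdot100^{-t(t-1)/2}$ for $t$ of either sign. Define $\pi_0=\pi_1=1$ and
$$\pi_t(h)=\prod_{u=1}^{t-1}(1-uh)\quad(t\ge2),\qquad \pi_t(h)=\prod_{u=1}^{-t}(1+uh)^{-1}\quad(t\le-1).$$
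We have $\pi_t(1/m)=m!/\big((m-t)!\,m^t\big)$ for $t\le m$, and $\pi_t(1/m)=0$ for $t>m$. Put
$$G(z,h)=\sum_t(-1)^tb_t\,\pi_t(h)\,z^{1-t}.$$
Substituting $s=l-1+t$ and $x=a_lmz$ in the definition of $P_{l+m-1}$, we get
$$P_{l+m-1}(x)=(-1)^{l-1}a_1\cdots a_{l-1}\,\frac{x^m}{m!\,z}\;G(z,1/m).\tag{$\star$}$$

We study $G$ on the rectangle $1/2\le z\le3/2$, $0\le h\le1$. Write $G=b_0z-b_1+H$. For a term of $H$, put $r=t-1$ if $t\ge2$ and $r=-t$ if $t\le-1$. Then $t(t-1)/2=r(r+1)/2$ and $|\pi_t|\le r!$. Moreover $z^{1-t}$ and its derivative are bounded in absolute value by $r2^{r+1}$. Hence
$$|H|,\ |\partial_zH|\le2.04\sum_{r\ge1}100^{-r(r+1)/2}\,r!\,r\,2^{r+1}<0.1 .$$
It follows that
$$G(1/2,h)<0<G(3/2,h),\qquad \partial_zG\ge0.9 .$$
We also have $|\pi_t'|,|\pi_t''|\le2r^4r!$, so the partial derivatives of $G$ of order at most $2$ are bounded by an absolute constant. By the implicit function theorem, $G(\cdot,h)$ has a unique zero $z(h)$ in $(1/2,3/2)$, and $|z'|,|z''|\le K$ on $[0,1]$ for an absolute integer $K$.

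Since $G(1,0)$ is a multiple of $\sum_s(-1)^se_sa_l^{-s}=\prod_u(1-a_u/a_l)=0$, we have $z(0)=1$. Put $\beta_l=z'(0)$. By $(\star)$, the number $a_lm\,z(1/m)$ is a root of $P_{l+m-1}$. By Taylor's formula it satisfies the inequality in 2.

It remains to identify its rank. Fix $i$ and let $l$ run from $1$ to $i$, with $m=i-l+1$. We have found a root of $P_i$ in each interval $(a_lm/2,\,3a_lm/2)$. These $i$ intervals are disjoint and move to the left as $l$ increases. So $P_i$ is hyperbolic, and the root found is its $l$-th largest. ∎

We can now produce many words.

**Theorem 2.3.** *There is an absolute constant $c_0>0$ such that $\sharp_n\ge(c_0n)^{2n}$ for all $n\ge1$.*

*Proof.* Apply Lemma 1.4 with $\kappa=102K$. For $1\le l\le n-1$ put $M_l=\lfloor(n-l)/405\rfloor$. Let $S_l$ be the set given by the lemma for $M=M_l$ if $M_l\ge M_0$, and let $S_l=\{100\}$ otherwise. Then $|S_l|\ge c_1(n-l)^2$ for an absolute $c_1\in(0,1]$.

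With $a_n=1$, each choice of $(\rho_l)\in\prod_lS_l$ defines a hyperbolic polynomial $P_n$. We claim that two different choices give $n$-separated polynomials.

Let $\rho_l\ne\rho_l'$, and write $M=M_l$. For the first polynomial put $\gamma=\rho_l\beta_l-\beta_{l+1}$, so that $|\gamma|\le\kappa$. By Proposition 2.2, for all integers $m,m'$ in $[M,n-l]$,
$$\Big|\frac{y_{l,m}-y_{l+1,m'}}{a_{l+1}}-(\rho_lm+\gamma-m')\Big|\le\frac{101K+K}{M}=\frac\kappa M .$$
The same holds for the second polynomial, with $\rho_l'$ and some $\gamma'$.

Take the integers $m,m'$ given by Lemma 1.4. We have $M\le m\le4M$ and
$$M\le100M-\kappa-1\le m'\le404M+\kappa+1\le n-l .$$
So both estimates apply, and $y_{l,m}-y_{l+1,m'}$ has strictly opposite signs for the two polynomials. This proves the claim.

Lemma 1.2 now gives $\sharp_n\ge c_1^{\,n-1}\big((n-1)!\big)^2$, and $(n-1)!\ge(n/2e)^n$. ∎

## 3. The words of an affine family

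We bound the number of words by the number of critical points of a distance function, and we count these with Bézout's theorem. This is the classical method of [Mi] and [Wa]. The gain comes from keeping the common roots as unknowns instead of eliminating them. If there are $r$ of them, the corresponding critical point is found $r!$ times, and this compensates for the degree of the equations.

**Notation 3.1.** Let $V$ be the affine space of lists $F=(f_1,\dots,f_k)$ of monic real polynomials, with fixed degrees between $1$ and $D$. Let $E\subset V$ be an affine subspace of dimension $d$.

A *pattern of length $r\ge0$* is an array $\mu=(\mu_{t,i})_{1\le t\le r,\,1\le i\le k}$ of nonnegative integers such that
$$\sum_i\mu_{t,i}\ge2\ \text{ for each }t,\qquad \sum_t\mu_{t,i}\le\deg f_i\ \text{ for each }i .$$
There are finitely many patterns. We write $|\mu|$ for the sum of all entries, and define
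$$\Phi_\mu:V\times\mathbb R^r\to\mathbb R^{|\mu|},\qquad \Phi_\mu(F,x)=\big(f_i^{(a)}(x_t)\big)_{t,\ i,\ 0\le a<\mu_{t,i}} .$$
Let $O_\mu$ be the open set where the $x_t$ are distinct and $f_i^{(\mu_{t,i})}(x_t)\ne0$ for all $t,i$. Let $Y_\mu$ be the zero set of $\Phi_\mu$ in $O_\mu$. On $Y_\mu$, the multiplicity of $x_t$ in $f_i$ is exactly $\mu_{t,i}$. Put $Z_\mu=Y_\mu\cap(E\times\mathbb R^r)$.

We call $E$ *transversal* if, for every $\mu$, zero is a regular value of the restriction of $\Phi_\mu$ to $O_\mu\cap(E\times\mathbb R^r)$.

**Lemma 3.2.** *Almost every translate of $E$ is transversal. If $E$ is transversal and $Z_\mu\ne\emptyset$, then $r\le d$ and $|\mu|\le2d$.*

*Proof.* A translation vector $v$ is a list of polynomials of degrees less than those of the $f_i$. By Hermite interpolation, $\Phi_\mu(F+v,x)$ is a submersion with respect to $v$ when the $x_t$ are distinct. Its zeros, for $F\in E$ and $(F+v,x)\in O_\mu$, therefore form a manifold. By Sard's theorem almost every $v$ is, for all $\mu$, a regular value of the projection of this manifold to the space of translations. For such a $v$, the space $E+v$ is transversal.

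The second assertion follows from $d+r\ge|\mu|\ge2r$. ∎

Until Proposition 3.5 we assume that $E$ is transversal. We denote by $\Omega_w$ the set of its generic elements with word $w$.

**Lemma 3.3.** *Let $F^*$ lie in the closure of $\Omega_w$. Let $x_1^*,\dots,x_r^*$ be the multiple real roots of $\prod_if_i^*$, in any order, and let $\mu$ be the pattern of their multiplicities in the $f_i^*$.*

1. *The word $w$ is obtained by reading the real roots of $\prod_if_i^*$ from left to right, writing the usual letter for a simple root, and writing for $x_t^*$ some word $w_t$ in which each letter $i$ occurs at most $\mu_{t,i}$ times.*
2. *If $(F,x)\in Z_\mu$ is close enough to $(F^*,x^*)$, then $F$ lies in the closure of $\Omega_w$.*

*Proof.* Write $f_i^*=h_i^*\prod_t(X-x_t^*)^{\mu_{t,i}}$. These monic factors are pairwise coprime, so multiplication has an invertible differential there. Every $F\in V$ near $F^*$ thus has a unique nearby factorization
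$$f_i=h_i\prod_tg_{t,i},\qquad\deg g_{t,i}=\mu_{t,i},$$
and the monic factors are local coordinates on $V$.

Let $\xi_t$ be the mean of the complex roots of $\prod_ig_{t,i}$, and let $\nu_t$ be the centered list $\big(g_{t,i}(X+\xi_t)\big)_i$. Then $\nu=(\nu_t)$ ranges in an affine space, and $(\nu,\xi,h)$ are again local coordinates on $V$.

Near $F^*$, the real roots of $\prod_ih_i$ remain simple, keep their number and order, and stay away from the $x_t^*$. So $F$ is generic exactly when all the $\nu_t$ are. Its word is then formed as in 1, with $w_t$ the word of $\nu_t$. This proves 1. It also shows that, near $F^*$, membership in $\Omega_w$ depends only on $\nu$.

Near $(F^*,x^*)$, the manifold $Y_\mu$ is given by $\nu=\nu(F^*)$ and $x=\xi$. By hypothesis $E\times\mathbb R^r$ meets it transversally. Projecting the tangent spaces to $V$, we see that $E$ meets $\{\nu=\nu(F^*)\}$ transversally. So $\nu$ can be completed to local coordinates $(\nu,\tau)$ on $E$. In a product neighborhood, $\Omega_w$ is defined by a condition on $\nu$ alone. Its closure contains $F^*$, hence the whole slice $\nu=\nu(F^*)$. This proves 2. ∎

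**Lemma 3.4.** *Identify $E$ with $\mathbb R^d$ by affine coordinates $p$. There is $u\in\mathbb R^d$ such that, for every pattern $\mu$ of length $r$, the function $\|p-u\|^2$ has at most $128^dD^r$ critical points on $Z_\mu$.*

*Proof.* We may assume $Z_\mu\neq\emptyset$. At a critical point $(p,x)$ there is a Lagrange multiplier $\lambda\in\mathbb R^{|\mu|}$ such that
$$\Phi_\mu=0,\qquad(\partial_x\Phi_\mu)^{T}\lambda=0,\qquad p+(\partial_p\Phi_\mu)^{T}\lambda=u .\tag{$\star\star$}$$
On $Z_\mu$, the columns of $\partial_x\Phi_\mu$ have disjoint supports. They are nonzero, because the $t$-th one contains the numbers $f_i^{(\mu_{t,i})}(x_t)$ with $\mu_{t,i}\ge1$. So the second group of equations is a submersion in $\lambda$, while the first one is a submersion in $(p,x)$ and does not involve $\lambda$. Over $O_\mu$, these two groups thus have independent differentials at their common zeros, which form a manifold of dimension $d$.

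By Sard's theorem we can choose $u$ to be a regular value of $p+(\partial_p\Phi_\mu)^T\lambda$ on this manifold, for all $\mu$ at once. Every critical point then gives a nonsingular solution of the square system $(\star\star)$. The equations have degree at most $D$ in $x$ and at most $2$ in $(p,\lambda)$. By Theorem 1.3 and Lemma 3.2, the number of such solutions is at most
$$\binom{d+r+|\mu|}{r}D^r\,2^{d+|\mu|}\le2^{4d}\,D^r\,2^{3d}.\qquad∎$$

**Proposition 3.5.** *If $E$ is transversal, its generic elements have at most $2e^D(2048k^2)^d$ different words.*

*Proof.* For each word $w$ choose a point $F^*$ nearest to $u$ in the closure of $\Omega_w$. Let $r$ be the number of multiple real roots of $\prod_if_i^*$. Each of their $r!$ orderings gives, by Lemma 3.3, a triple
$$\big(\mu,\ (w_1,\dots,w_r),\ (F^*,x^*)\big).$$
These $r!$ triples are distinct, and each determines $w$ by Lemma 3.3(1). By Lemma 3.3(2), $(F^*,x^*)$ is a local minimum of $\|p-u\|^2$ on $Z_\mu$. So for a given $\mu$ there are at most $128^dD^r$ possibilities for it.

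Let us count the pairs $(\mu,(w_t))$. For each $t$, write $w_t$ and append primed letters until $i$ and $i'$ together occur $\mu_{t,i}$ times, for every $i$. Underline the first symbol of this block, and concatenate the $r$ blocks. We get a string of length $|\mu|\le2d$ in an alphabet of $4k$ symbols, from which the pair can be recovered. There are at most $2(4k)^{2d}$ such strings.

The number of words is therefore at most
$$\sum_{r\ge0}2(4k)^{2d}\,128^d\,\frac{D^r}{r!}=2e^D(2048k^2)^d.\qquad∎$$

We now remove the hypotheses that the polynomials are monic and that the family is transversal.

**Theorem 3.6.** *Let $f_1,\dots,f_k$ be real polynomials of degree at most $D$, where $D\geq 1$, whose coefficients are affine functions of $p\in\mathbb R^d$. The generic lists of this family have at most $e^{D+2}(100k)^{2d}$ different words.*

*Proof.* There are finitely many words $w$. Choose a parameter $p_w$ for each, and choose $A$ such that all the corresponding real roots lie in $(-A,A)$. For $\Lambda>0$ consider the lists
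$$\big(X^2-A^2,\ X^{D+1}+\Lambda f_1,\ \dots,\ X^{D+1}+\Lambda f_k\big).$$
As $p$ varies, they form an affine space $E$ of dimension at most $d$.

Fix $\Lambda$ large. For each $p_w$, the product of the new list has only simple roots in $[-A-1,A+1]$, and those between the two roots of the first member spell $w$. This persists under small perturbations.

Translate $E$ by a small vector such that $E$ becomes transversal and the chosen lists become generic. Almost every small vector does both. The chosen lists then have different words, and Proposition 3.5 bounds their number by
$$2e^{D+1}\big(2048(k+1)^2\big)^d\le e^{D+2}(100k)^{2d}.\qquad∎$$

## 4. Examples

For comparison, we count here the words allowed by Rolle's theorem. For $k\le n$, call a word *admissible* if it contains $n-j$ letters $j$ for $0\le j<k$, and if one letter $j+1$ lies between any two consecutive letters $j$ for $j<k-1$. Admissible circular words are defined in the same way, with $2n$ copies of each letter.

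**Example 4.1.** Put the $l$-th letter $j$ at the position $2l+j$. Letters sharing a position have the same parity, and any ordering of them gives an admissible word. Each position from $k+1$ to $2n-k+1$ carries at least $\lfloor k/2\rfloor$ different letters. So there are at least
$$\big(\lfloor k/2\rfloor!\big)^{2(n-k)}$$
admissible words. Taking the positions modulo $4n$ gives at least $\big(\lfloor k/2\rfloor!\big)^{4n}/(2nk)$ admissible circular words.

**Example 4.2.** For $k=n$ the number of admissible words is ([Th], see [SS])
$$\flat_n=\binom{n+1}{2}!\ \prod_{j=0}^{n-1}\frac{j!}{(2j+1)!}.$$
Stirling's formula gives
$$\log\binom{n+1}{2}!=n^2\log n-\frac{1+\log2}{2}\,n^2+n\log n+O(n),$$
$$\log\frac{(2j+1)!}{j!}=(j+1)\log j+(2\log2-1)j+O(1)\qquad(j\ge1).$$
The sum of the last expression over $1\le j<n$ is $\frac12n^2\log n+(\log2-\frac34)n^2+\frac12n\log n+O(n)$. Hence
$$\log\flat_n=\tfrac12n^2\log n-\big(\tfrac32\log2-\tfrac14\big)n^2+\tfrac12n\log n+O(n).$$

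## 5. Links between different degrees

A small cluster of roots behaves under differentiation almost as if the other roots were absent. This lets us transport the words of Section 2 into polynomials of higher degree, and into trigonometric polynomials.

**Proposition 5.1.** *Let $n_1,\dots,n_s$ be positive integers.*

1. *If $n_1+\dots+n_s=n$, then $W(n,k)\ge\prod_tW(n_t,k)$.*
2. *If $n_1+\dots+n_s=2n$ and $n\ge2$, then $W^\circ(n,k)\ge\frac1{2nk}\prod_tW(n_t,k)$.*

*Proof.* Put $\psi(x)=x$ in the first case and $\psi(x)=2\sin(x/2)$ in the second. Fix $0<\omega_1<\dots<\omega_s<1$. For each $t$, let $Q_t$ be a monic hyperbolic polynomial of degree $n_t$ with a prescribed $k$-word. Define
$$R_\varepsilon(x)=\prod_{t=1}^s\ \prod_{Q_t(\zeta)=0}\psi(x-\omega_t-\varepsilon\zeta).$$
For small $\varepsilon>0$ this is a hyperbolic polynomial, or a hyperbolic trigonometric polynomial, of degree $n$. The limit $R_0$ does not depend on the $Q_t$. In the second case we take a base point $x_0\in(-1,0)$ where none of $R_0,\dots,R_0^{(k-1)}$ vanishes.

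As $\varepsilon\to0$, the function $\varepsilon^{-n_t}R_\varepsilon(\omega_t+\varepsilon X)$ tends to a nonzero multiple of $Q_t(X)$, locally uniformly on $\mathbb C$. So for $j<\min(k,n_t)$, the derivative $R_\varepsilon^{(j)}$ has $n_t-j$ roots of the form
$$\omega_t+\varepsilon\big(\zeta+o(1)\big),\qquad Q_t^{(j)}(\zeta)=0 .$$
For small $\varepsilon$, these roots spell the $k$-word of $Q_t$.

The multiplicity of $\omega_t$ in $R_0^{(j)}$ is exactly $n_t-j$. By Hurwitz's theorem, no other root of $R_\varepsilon^{(j)}$ tends to $\omega_t$. Since all roots of $R_\varepsilon^{(j)}$ are real, the number of those preceding the cluster equals the number of roots of $R_0^{(j)}$ preceding $\omega_t$, counted with multiplicity. Thus the ranks of the roots in the cluster do not depend on $Q_1,\dots,Q_s$.

Two different choices of the $s$ words therefore give $k$-separated polynomials, and Lemma 1.2 applies. ∎

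## 6. Applications

We now put the bounds together.

**Theorem 6.1.** *There is an absolute constant $c>0$ such that:*

1. *for $1\le k\le n$,*
$$(ck)^{2n}\le W(n,k)\le e^2\,(165k)^{2n};$$
2. *for $n\ge2$ and $1\le k\le2n$,*
$$(ck)^{4n}\le W^\circ(n,k)\le e\,(165k)^{4n+2}.$$

*Proof.* Note that $100\sqrt e<165$. For the first upper bound, apply Theorem 3.6 to $(P,\dots,P^{(k-1)})$, where $P$ runs over the monic polynomials of degree $n$. Here $d=D=n$.

For the second, put $X=\tan(\theta/2)$ and $f_j(X)=(1+X^2)^nT^{(j)}(\theta)$. These are polynomials of degree at most $2n$, linear in the $2n+1$ coefficients of $T$. After a translation of $\theta$, each circular word is realized by some $T$ such that no $T^{(j)}$ with $j<k$ vanishes at $\pi$. It is then obtained by closing up the word of $(f_0,\dots,f_{k-1})$. Theorem 3.6 applies with $d=2n+1$ and $D=2n$.

For the lower bounds, let $N=n$ in the first case and $N=2n$ in the second. Split $N$ into $\lceil N/k\rceil$ positive integers $n_t$ differing by at most $1$. Since $k\le N$, they satisfy $k/3\le n_t\le k$. By Theorem 2.3,
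$$\prod_tW(n_t,k)=\prod_t\sharp_{n_t}\ge(c_0k/3)^{2N}.$$
As $2nk\le(2n)^2\le2^{4n}$, Proposition 5.1 gives both inequalities with $c=c_0/6$. ∎

The upper bound in 1 makes no use of hyperbolicity. So the estimate also holds for the number of $k$-words of all real polynomials of degree $n$.

The case $k=n$ gives the rate asked for by Arnold.

**Theorem 6.2 (Arnold's problem).** *We have $\sharp_n=(n!)^2e^{O(n)}$, and*
$$\log\frac{\sharp_n}{\flat_n}=-\frac12\,n^2\log n+\Big(\frac32\log2-\frac14\Big)n^2+\frac32\,n\log n+O(n).$$

*Proof.* Theorem 6.1 gives $\log\sharp_n=2n\log n+O(n)$. Subtract the expansion of Example 4.2. ∎

The first two terms of this expansion already follow from the resultant bound recalled in the introduction. The third term, and the order of $\sharp_n$ itself, depend on Theorem 2.3.

Finally, a bounded number of derivatives is enough to make the realizable words rare.

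**Theorem 6.3.** *For fixed $k$, the limit $\lambda_k=\lim_{n\to\infty}W(n,k)^{1/n}$ exists, and $(ck)^2\le\lambda_k\le(165k)^2$. If $k\ge14$, the proportion of admissible words which are realizable tends to $0$ exponentially in $n$, for polynomials as well as for trigonometric polynomials.*

*Proof.* By Proposition 5.1, the sequence $W(n,k)$ is supermultiplicative in $n$. So the limit exists by Fekete's lemma, and Theorem 6.1 bounds it. For $k\ge14$ we have $\lfloor k/2\rfloor!>165k$, and the last assertion follows by comparing Theorem 6.1 with Example 4.1. ∎

These results count the realizable words without describing them. Their classification [Sh, Problem 7] remains open, and we do not know whether $\big(\sharp_n/(n!)^2\big)^{1/n}$ has a limit.

## References

[An] B. Anderson, *Polynomial root dragging*, Amer. Math. Monthly 100 (1993), 864–866.

[BL] C. A. Berenstein, D. Lavine, *On the number of digital straight line segments*, IEEE Trans. Pattern Anal. Mach. Intell. 10 (1988), 880–887.

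[BG] R. P. Boyer, W. M. Y. Goh, *Appell polynomials and their zero attractors*, arXiv:0809.1266.

[Fe] A. Ferudun, *Vanishing density of realizable Rolle words*, Zenodo preprint (2026), doi:10.5281/zenodo.23647439.

[HW] G. H. Hardy, E. M. Wright, *An Introduction to the Theory of Numbers*, 5th ed., Oxford University Press, 1979.

[Je] J. L. W. V. Jensen, *Recherches sur la théorie des équations*, Acta Math. 36 (1913), 181–195.

[Ko] V. P. Kostov, *Discriminant sets of families of hyperbolic polynomials of degree 4 and 5*, Serdica Math. J. 28 (2002), 117–152.

[Mi] J. Milnor, *On the Betti numbers of real varieties*, Proc. Amer. Math. Soc. 15 (1964), 275–280.

[MS] A. Morgan, A. Sommese, *A homotopy for solving general polynomial systems that respects m-homogeneous structures*, Appl. Math. Comput. 24 (1987), 101–113.

[No] A. A. Novikov, *An exact certificate-based enumeration of Rolle words of degree six*, preprint (2026), arXiv:2611.15505; also titled *Counting Rolle words in degrees six and seven*.

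[Sh] B. Shapiro, *Problems around polynomials: the good, the bad and the ugly…*, Arnold Math. J. 1 (2015), 91–99.

[SS] B. Shapiro, M. Shapiro, *A few riddles behind Rolle's theorem*, Amer. Math. Monthly 119 (2012), 787–793; arXiv:math/0302215.

[Th] R. M. Thrall, *A combinatorial problem*, Michigan Math. J. 1 (1952), 81–88.

[Wa] H. E. Warren, *Lower bounds for approximation by nonlinear manifolds*, Trans. Amer. Math. Soc. 133 (1968), 167–178.
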